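\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\e}{{\mathrm e}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\OqG}{{\mathcal O}_q(G)}
\newcommand{\Abar}{\overline A}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\HB}{H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\lsupp}{l{.}supp}
\DeclareMathOperator{\rsupp}{r{.}supp}

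\begin{document}

\title[Quantum homogeneous spaces and normal separation]
{Homological properties of quantum homogeneous spaces and of Hopf algebras with normal separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quantum homogeneous space of a generic quantized coordinate ring $\OqG$ is Artin-Schelter Gorenstein. It is also Auslander-regular and Cohen-Macaulay when its isotropy coalgebra is cosemisimple. This extends a theorem of Goodearl and Zhang on $\OqG$ itself. We also answer the Brown-Goodearl question on injective dimension for all noetherian Hopf algebras with normal separation, with no assumption on filtrations, growth or maximal ideals. These algebras are catenary and have quasi-Frobenius quotient rings. Finally, a noetherian Hopf algebra is Artin-Schelter Gorenstein if and only if it has a rigid dualizing complex.
\end{abstract}

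\keywords{Quantum homogeneous space, Hopf algebra, Artin-Schelter Gorenstein, Auslander regular, Cohen-Macaulay, catenary}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A homogeneous space of a complex algebraic group is smooth because translation carries a general point to any other. A quantum group has too few points for this argument, and homological smoothness has to be proved in other ways. Let $G$ be a connected complex semisimple group, and let $\OqG$ be its standard quantized coordinate ring over $\mathbb C$, with $q$ not a root of unity. Goodearl and Zhang \cite[Theorem 0.1]{GZ} showed that $\OqG$ is catenary and, for transcendental $q$, Auslander-regular and Cohen-Macaulay. Their work was extended to all quotient Hopf algebras of $\OqG$ by Lu, Wu and Zhang \cite{LWZ} and by Yakimov \cite{Ya}. That settles the case of quantum subgroups. Our first aim is to treat homogeneous spaces.

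A \emph{quantum homogeneous space} of a Hopf algebra $A$ is a subalgebra $B$ such that $\Delta(B)\subseteq B\otimes A$ and $A$ is faithfully flat over $B$ on both sides. Its \emph{isotropy coalgebra} is the right $A$-module coalgebra $A/B^+A$, where $B^+=B\cap\ker\epsilon$. Liu and Wu \cite{LW} showed that the Auslander-Gorenstein property descends from $A$ to $B$. The Artin-Schelter (AS) Gorenstein condition does not descend so formally, and conditions of this type are taken as hypotheses in the duality theorems of \cite{Kr,LW}. It has been verified for Podle\'s spheres \cite{Kr,LSW}, and when $A$ is connected of finite GK-dimension in characteristic zero \cite{BGi} or affine noetherian PI \cite{WZhu}. For $\OqG$ it always holds.

\begin{theorem}\label{thm0.1}
Let $B$ be a quantum homogeneous space of $\OqG$, with isotropy coalgebra $C$. Set $e=\GKdim\OqG-\GKdim C$, where $C$ is viewed as an $\OqG$-module.
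\begin{enumerate}
\item[(a)] $B$ is Auslander-Gorenstein and AS-Gorenstein, of injective dimension $e$.
\item[(b)] If $C$ is cosemisimple, then $B$ is an affine, Auslander-regular, Cohen-Macaulay domain with $\gldim B=\GKdim B=e$.
\end{enumerate}
\end{theorem}

The case $C=\mathbb C$ is that of $\OqG$ itself. By \cite[Theorem 2.2]{MS}, part (b) applies to the invariants of any left coideal subalgebra of $U_q(\mathfrak g)$ that acts semisimply on the finite dimensional type $\mathbf 1$ modules. In particular, it covers all quantum flag manifolds $\mathcal O_q(G/L)$. Both parts hold for larger classes of Hopf algebras; see Theorems \ref{thm4.4} and \ref{thm5.2}.

Our second aim concerns the question of Brown and Goodearl \cite{BG1} whether every noetherian Hopf algebra has finite injective dimension. Its present status is surveyed in \cite{Br2}. Consider the following conditions on a Hopf algebra $A$; the last three come from \cite{GZ}.
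\begin{enumerate}
\item[(H0)] $A$ is noetherian, and for each prime $\pp\subsetneq A^+$ the ideal $A^+/\pp$ contains a nonzero normal element of $A/\pp$.
\item[(H1)] $A$ is noetherian, and for all primes $\pp\subsetneq\qq$ the ideal $\qq/\pp$ contains a nonzero normal element of $A/\pp$.
\item[(H2)] For some exhaustive $\mathbb N$-filtration, $\gr A$ is connected graded noetherian, and each of its non-simple graded prime factors has a nonzero homogeneous normal element of positive degree.
\item[(H3)] All maximal ideals of $A$ have finite codimension.
\end{enumerate}
Goodearl and Zhang gave a positive answer under (H1), (H2) and (H3) together \cite[Theorem 0.2]{GZ}, and (H2) alone was later shown to suffice \cite[Theorem 0.4]{LWZ}. Both proofs obtain a dualizing complex from the filtration. The answer is also positive for PI Hopf algebras, by Wu and Zhang \cite{WZ} and the recent affineness theorem of Huang, Tang, Wang and Zhang \cite{HTWZ}. We dispense with filtrations and polynomial identities. Note that every noetherian PI ring satisfies (H1), that (H1) implies (H0), and that (H0) holds whenever the single ideal $A^+$ has a normalizing sequence of generators.

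\begin{theorem}\label{thm0.2}
Let $A$ be a Hopf algebra over any field.
\begin{enumerate}
\item[(a)] If $A$ satisfies \textup{(H0)}, then $A$ is AS-Gorenstein.
\item[(b)] If $A$ satisfies \textup{(H1)}, then in addition $A$ has a quasi-Frobenius classical quotient ring, $\Spec A$ is catenary, and $\height\pp=j(A/\pp)$ for every prime $\pp$. Both $\height A^+$ and the classical Krull dimension of $A$ equal $\injdim A$.
\end{enumerate}
\end{theorem}

Here $j$ is the grade. For Cohen-Macaulay algebras, the formula in (b) is Tauvel's height formula. Without (H2), neither the Cohen-Macaulay property nor Tauvel's version of the formula can be retained. Indeed, the group algebra of the integral Heisenberg group over a finite field satisfies (H1) and (H3), but has injective dimension $3$ and GK-dimension $4$.

The criterion behind Theorem \ref{thm0.2} also shows that Questions E and F of Brown \cite{Br1} are equivalent.

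\begin{theorem}\label{thm0.3}
A noetherian Hopf algebra is AS-Gorenstein if and only if it has a rigid dualizing complex.
\end{theorem}

The ``only if'' part is due to Brown and Zhang \cite{BZ}. The converse was proved in \cite{LWZ} under an additional hypothesis on the complex.

We do not settle the Brown-Goodearl question in general, and our arguments leave two narrower points open.

\begin{question}
Is every Hopf algebra satisfying (H1) Auslander-Gorenstein? Is every quantum homogeneous space of $\OqG$ Cohen-Macaulay and catenary?
\end{question}

We work over a field $k$, with $\otimes=\otimes_k$ and $\dim=\dim_k$. Modules are left modules unless stated otherwise, $A^\circ$ is the opposite algebra, and $A^\e=A\otimes A^\circ$. Noetherian rings and bimodules are noetherian on each side. We write $\Delta(a)=a_1\otimes a_2$, omitting the summation sign, and $S$ is the antipode.

Let $A$ be a noetherian algebra. The \emph{grade} of a module is $j(M)=\inf\{i\mid\Ext^i_A(M,A)\ne0\}$. The following conditions are imposed on both sides, with $M$ ranging over nonzero finitely generated modules. We call $A$ \emph{Auslander-Gorenstein} if $\injdim A<\infty$ and all submodules of $\Ext^i_A(M,A)$ have grade at least $i$, and \emph{Auslander-regular} if also $\gldim A<\infty$. It is \emph{Cohen-Macaulay} if $j(M)+\GKdim M=\GKdim A<\infty$. An augmented algebra $A$ is \emph{AS-Gorenstein} if $d=\injdim A$ is finite and $\dim\Ext^i_A(k,A)=\delta_{id}$ for all $i$.

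\section{A criterion, and proof of Theorem \ref{thm0.3}}

In this section $A$ is a noetherian Hopf algebra. We do not use bijectivity of $S$. Right-handed statements follow from left-handed ones by passing to $A^{\mathrm{op,cop}}$. The main result is the following.

\begin{proposition}\label{prop1.1}
Suppose that, on each side, the spaces $\Ext^i(k,A)$ are not all zero and the first nonzero one is finite dimensional. Then $A$ is AS-Gorenstein.
\end{proposition}

In contrast to \cite[Lemma 3.2]{BZ}, finite injective dimension is part of the conclusion. The statement is in the spirit of Farrell's theorem on Poincar\'e duality groups \cite{Fa}. The splitting argument in its proof is familiar from group cohomology \cite{GG}; see \cite{RZ} for Hopf algebras.

We use two standard facts about diagonal actions.
\begin{enumerate}
\item[(T1)] For any module $M$, the map $a\otimes m\mapsto a_1\otimes a_2m$ is an isomorphism from the free module on the vector space $M$ to the diagonal module $A\otimes M$.
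\item[(T2)] Let $V\neq0$ be a finite dimensional module, with dual $V^*$ defined through $S$. Then $k$ embeds in $V\otimes V^*$, and
\begin{align*}
\Hom_A(M\otimes V,N)&\cong\Hom_A(M,N\otimes V^*),\\
\Hom_A(V^*\otimes M,N)&\cong\Hom_A(M,V\otimes N).
\end{align*}
\end{enumerate}
Thus $V\otimes-$ and $-\otimes V^*$ preserve injectives, the latter functor preserves finite generation, and $\Ext^i_A(V,N)\cong\Ext^i_A(k,N\otimes V^*)$. In particular,
\begin{equation}
\dim\Ext^i_A(V,A)=\dim V\cdot\dim\Ext^i_A(k,A).\tag{E1.1}
\end{equation}

We also recall biduality. If $\Lambda$ is a noetherian ring of finite injective dimension on both sides, $U$ is an invertible bimodule, and $N$ is a finitely generated right module, then there is a spectral sequence
\begin{equation}
E_2^{p,-q}=\Ext^p_\Lambda(\Ext^q_{\Lambda^\circ}(N,U),U)\Longrightarrow N,\tag{E1.2}
\end{equation}
with $N$ placed in total degree $0$ (see \cite[Section 1]{YZ}).

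\begin{proof}[Proof of Proposition \textup{\ref{prop1.1}}]
Let $d$ and $d'$ be the grades of the left and right trivial modules, and put $V=\Ext^{d'}_{A^\circ}(k,A)$. Dualizing a resolution of $k_A$ by finitely generated free modules gives an exact sequence of left modules
$$0\to F^0\to\cdots\to F^{d'}\to T\to0$$
with each $F^i$ free and $V\subseteq T$.

Any injective module $I$ embeds in $T\otimes V^*\otimes I$ by (T2), and is therefore a direct summand of it. By (T1), this tensor product has projective dimension at most $d'$. Hence so does $I$. For $I=\Hom_k(A_A,k)$ and any finitely generated right module $N$, we have
$$\Tor^A_i(N,I)\cong\Hom_k(\Ext^i_{A^\circ}(N,A),k).$$
Thus $\injdim A_A=d'$, and symmetrically $\injdim{}_AA=d$.

On each side, then, only one of the spaces $\Ext^i(k,A)$ is nonzero. Now (E1.2) gives $\Ext^{d'}_A(V,A)\cong k$. By (E1.1), $d=d'$ and $\dim V=\dim\Ext^d_A(k,A)=1$.
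\end{proof}

For a left module $X$ and a right module $Y$, the \emph{outer} bimodule structure on $X\otimes Y$ is given by $a(x\otimes y)b=ax\otimes yb$. It is the one used in the second argument of $\Hom_{A^\e}$. The next lemma is the usual reduction of Hochschild cohomology to the trivial module; compare \cite[Section 2]{BZ}.

\begin{lemma}\label{lem1.2}
Let $L\to k$ be a resolution by finitely generated free modules. There is a resolution $P\to A$ by finitely generated free $A^\e$-modules such that
$$\Hom_{A^\e}(P,A\otimes Y)\cong\Hom_A(L,A)\otimes Y,$$
naturally in the right module $Y$.
\end{lemma}

\begin{proof}
For a module $X$, let $A$ act on $X\otimes A$ diagonally on the left, and on the second factor on the right. For a bimodule $Z$, let $Z^{\mathrm{ad}}$ be $Z$ with the action $a\cdot z=a_1zS(a_2)$. Restriction to $X\otimes1$ gives
$$\Hom_{A^\e}(X\otimes A,Z)\cong\Hom_A(X,Z^{\mathrm{ad}}).$$
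Take $P=L\otimes A$. By (T1), its terms are free bimodules, and $(A\otimes Y)^{\mathrm{ad}}$ is naturally the free module on the vector space $Y$.
\end{proof}

A dualizing complex $R$ is a bounded complex of bimodules, with noetherian cohomology and finite injective dimension on each side, for which the natural maps from $A$ to $\RHom_A(R,R)$ and $\RHom_{A^\circ}(R,R)$ are isomorphisms. It is \emph{rigid} \cite{VdB} if $R\cong\RHom_{A^\e}(A,R\otimes R)$ in the derived category of bimodules. On the latter complex, $A$ acts on the right through the first copy of $R$ and on the left through the second.

\begin{proof}[Proof of Theorem \textup{\ref{thm0.3}}]
If $A$ is AS-Gorenstein, then $S$ is bijective \cite[Corollary 0.3]{LOWY}, and $A$ has a rigid dualizing complex by \cite[Proposition 4.5]{BZ}.

Conversely, let $R$ be a rigid dualizing complex. Choose a resolution $F\to R$ by a bounded above complex of finitely generated free right modules. In the derived category of left modules we have $\Hom_{A^\circ}(F,R)\cong A$. Hence, in that category,
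\begin{align*}
A&\cong\Hom_{A^\circ}\bigl(F,\Hom_{A^\e}(P,R\otimes R)\bigr)
\cong\Hom_{A^\e}\bigl(P,\Hom_{A^\circ}(F,R)\otimes R\bigr)\\
&\cong\Hom_{A^\e}(P,A\otimes R)\cong\Hom_A(L,A)\otimes R.
\end{align*}
The first step is rigidity. The second holds because $R$ is bounded, while $F$ and $P$ are bounded above with finitely generated free terms. The last is Lemma \ref{lem1.2}.

In the final complex, $A$ acts on $R$ alone. By the K\"unneth formula, $\Ext^d_A(k,A)\neq0$ for exactly one $d$, and ${}_AA$ is a direct sum of $\dim\Ext^d_A(k,A)$ copies of $\HB^{-d}(R)$. This number is finite because $A$ is noetherian. The same holds on the right, so Proposition \ref{prop1.1} applies.
\end{proof}

\section{Consequences of (H0)}

In this section $A$ is a Hopf algebra satisfying (H0). We verify the hypotheses of Proposition \ref{prop1.1}.

\begin{proposition}\label{prop2.1}
\begin{enumerate}
\item[(a)] $\Ext^i_A(V,M)$ is finite dimensional for all $i$, all finite dimensional modules $V$, and all finitely generated modules $M$.
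\item[(b)] $\Ext^i_A(k,A)\neq0$ for some $i$.
\end{enumerate}
\end{proposition}

Part (a) is an ungraded relative of Artin and Zhang's results on the condition $\chi$ \cite[Section 8]{AZ}. We first prove two lemmas, of which the first is well known. Recall that a nonzero normal element of a prime ring is regular.

\begin{lemma}\label{lem2.2}
Let $x$ be a normal element of a noetherian ring. If $x$ kills an essential submodule of a finitely generated module $M$, then some power of $x$ kills $M$.
\end{lemma}

\begin{proof}
The kernels and images of the powers of $x$ on $M$ are submodules. For large $n$ we have $\ker x^n=\ker x^{n+1}$, so $x^nM\cap\ker x=0$. Hence $x^nM=0$.
\end{proof}

A module is \emph{locally finite} if it is a sum of finite dimensional submodules. Since $A$ is noetherian, this property is preserved by extensions. Under (H1), the next lemma is essentially \cite[Section 3]{GZ}.

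\begin{lemma}\label{lem2.3}
The injective hull of a locally finite module is locally finite.
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $k$. Each finite dimensional module $V$ embeds in the injective module $V\otimes E$, and locally finite modules have essential socle. So it suffices to treat $E$.

Write $E[I]$ for the annihilator in $E$ of an ideal $I$. If the lemma fails, choose $I$ maximal such that $E[I]$ is not locally finite. Then $I\subsetneq A^+$.

Suppose that $J'J\subseteq I$ for some ideals $J,J'\supsetneq I$. Then $E[I]/E[J]$ embeds in $\Hom_A(J/I,E[J'])$. Any homomorphism $f\colon J/I\to E[J']$ has finite dimensional image, so it factors through $J/(KJ+I)$ for some ideal $K$ of finite codimension. This bimodule is finite dimensional, and its right annihilator kills $f$. Hence $E[I]/E[J]$ is locally finite, and so is $E[I]$, a contradiction.

Thus $I$ is prime, and there is a nonzero normal element $x\in A^+/I$. By Lemma \ref{lem2.2}, each finitely generated submodule of $E[I]$ is killed by a power of $x$. It therefore lies in $E[J]$ for some $J\supsetneq I$, which is again a contradiction.
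\end{proof}

For a factor ring $\Abar=A/I$ and an $\Abar$-module $M$, we use the spectral sequence
\begin{equation}
E_2^{pq}=\Ext^p_{\Abar}(\Tor^A_q(\Abar,V),M)\Longrightarrow\Ext^{p+q}_A(V,M).\tag{E2.1}
\end{equation}
If $V$ is finite dimensional, so is each $\Tor_q^A(\Abar,V)$, as one sees by resolving $\Abar_A$.

\begin{proof}[Proof of Proposition \textup{\ref{prop2.1}}]
(a) We use induction on $i$. The case $i=0$ holds because the largest locally finite submodule of $M$ is finite dimensional. Let $i>0$, and assume the result in lower degrees.

Let $M$ be finitely generated over a factor ring $\Abar$. The kernel and cokernel of the edge map $E_2^{m0}\to\Ext^m_A(V,M)$ in (E2.1) have finite filtrations by subquotients of terms $E_2^{pq}$ with $p<m$. Induction on $m$ shows that $\Ext^m_{\Abar}(V,M)$ is finite dimensional for all $m<i$ and all finite dimensional $\Abar$-modules $V$. Consequently, the map
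\begin{equation}
\Ext^i_{\Abar}(\Abar\otimes_Ak,M)\longrightarrow\Ext^i_A(k,M)\tag{E2.2}
\end{equation}
has finite dimensional kernel and cokernel.

By (T2), it suffices to prove the assertion in degree $i$ for $V=k$. Suppose it fails, and choose a counterexample $M$ with maximal annihilator $I$. The long exact sequence for $\Ext$ shows that $I$ is prime, and (E2.2) shows that $I\subsetneq A^+$. Put $\Abar=A/I$, and choose a nonzero normal element $x\in A^+/I$. The $x$-power torsion submodule of $M$ has larger annihilator. Factoring it out, we may assume that $x$ acts injectively on $M$.

Define an automorphism $\sigma$ of $\Abar$ by $ax=x\sigma(a)$. Multiplication by $x$ is a natural homomorphism ${}^\sigma N\to N$ of $\Abar$-modules. It induces zero on $\Hom_{\Abar}(k,-)$, because $\sigma(x)=x$ and $xk=0$. Applying this to an injective resolution of $M$, we see that ${}^\sigma M\to M$ induces zero on $\Ext^i_{\Abar}(k,-)$. Hence $\Ext^i_{\Abar}(k,M)$ embeds in $\Ext^i_{\Abar}(k,M/xM)$. The latter is finite dimensional by (E2.2) and the choice of $I$. A second use of (E2.2) contradicts the choice of $M$.

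(b) Let $\Gamma M$ be the largest locally finite submodule of $M$. The derived functors
$$R^i\Gamma=\varinjlim_K\Ext^i_A(A/K,-),$$
where $K$ runs over the ideals of finite codimension, commute with direct limits and take locally finite values. By Lemma \ref{lem2.3}, locally finite modules are $\Gamma$-acyclic.

Let $J$ be an injective module over a factor ring $\Abar$. By Lemma \ref{lem2.3}, $J=\Gamma J\oplus J'$ with $\Gamma J'=0$. By (E2.1), $\Ext^*_A(V,J')=0$ for finite dimensional $V$. So $J$ is acyclic, and $R^i\Gamma$ can be computed on $\Abar$-modules using injective resolutions over $\Abar$.

Call an ideal $I$ \emph{good} if there is an integer $n$ such that $k$ is not a subquotient of $R^i\Gamma(M)$ for any $i>n$ and any $A/I$-module $M$. We claim that all ideals are good. Otherwise, let $I$ be maximal among those that are not. The long exact sequence shows that $I$ is prime. Since $I$ kills $R^i\Gamma(M)$ for every $A/I$-module $M$, and since $A^+$ is good, we have $I\subsetneq A^+$.

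Put $\Abar=A/I$, choose a nonzero normal element $x\in A^+/I$, and let $n$ be a bound for $\Abar/x\Abar$. For an $\Abar$-module $M$, consider
$$M\longrightarrow M'=\Abar[x^{-1}]\otimes_{\Abar}M.$$
The kernel and cokernel are directed unions of finite extensions of $\Abar/x\Abar$-modules, so the bound $n$ applies to them.

Take an injective resolution $J^\bullet$ of $M'$ over $\Abar[x^{-1}]$; it is also one over $\Abar$. An element acting injectively on a locally finite module acts bijectively on all its subquotients. Hence $x$ acts bijectively on all subquotients of the terms of $\Gamma J^\bullet$, and $k$ is not a subquotient of any $R^i\Gamma(M')$. So $n+1$ is a bound for $I$. This contradiction proves the claim.

Now let $n$ be a bound for the zero ideal. By (T2), the functor $-\otimes V^*$ preserves injectives and commutes with $\Gamma$. If $R^i\Gamma(M)$ contains a finite dimensional module $V\neq0$, then
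$$k\subseteq R^i\Gamma(M)\otimes V^*\cong R^i\Gamma(M\otimes V^*).$$
Therefore $R^i\Gamma=0$ for all $i>n$.

Since $\Gamma k\neq0$, there is a largest $m$ with $R^m\Gamma\ne0$. This functor is right exact and commutes with direct sums, so $R^m\Gamma(A)\neq0$. Thus $\Ext^m_A(A/K,A)\ne0$ for some $K$ of finite codimension, and (E1.1) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}

Condition (H0) is left-right symmetric, so Propositions \ref{prop1.1} and \ref{prop2.1} prove Theorem \ref{thm0.2}(a). For the rest of this section, $A$ is a Hopf algebra satisfying (H1), and $d=\injdim A$.

The catenarity theorems of \cite{GL,YZ}, which follow Gabber's method, assume the Auslander condition. We work with bimodules only, and construct a codimension function on $\Spec A$, as Grothendieck did for commutative rings with dualizing complexes.

The \emph{left support} $\lsupp M$ of a bimodule is the set of primes containing its left annihilator, and $\rsupp M$ is defined likewise. A \emph{$(\pp,\qq)$-bond} is a nonzero noetherian $(A/\pp,A/\qq)$-bimodule that is torsionfree on each side. We need the following facts.
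\begin{enumerate}
\item[(B1)] Every noetherian bimodule has a finite series whose factors are bonds \cite[Corollary 8.8]{GW}.
\item[(B2)] Let $M$ be a noetherian bimodule with $\pp M=0$. As a left $A/\pp$-module, $M$ is torsion if and only if it is unfaithful. If it is faithful, then $A/\pp$ embeds in some $M^n$ \cite[Lemmas 8.1, 8.3]{GW}.
\item[(B3)] If a $(\pp,\qq)$-bond exists, then $A/\pp$ and $A/\qq$ have equal classical Krull dimension, because (H1) implies the second layer condition \cite[Theorem 12.17, Corollary 14.5]{GW}. By (B1), a noetherian bimodule over two prime factors of equal classical Krull dimension is therefore left faithful if and only if it is right faithful.
\end{enumerate}

\begin{lemma}\label{lem3.1}
There is a bimodule $U$, obtained by twisting $A$ by an automorphism, such that $\Ext^i_A(M,U)\cong\Ext^i_{A^\circ}(M,U)$ as bimodules for all $i$ and all noetherian bimodules $M$.
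\end{lemma}

\begin{proof}
Let $\Omega=\Ext^d_{A^\e}(A,A\otimes A)$, with the bimodule structure given by the inner actions. By Lemma \ref{lem1.2}, $\Ext^p_{A^\e}(A,A\otimes Y)$ vanishes for $p\ne d$, and for $p=d$ it is naturally isomorphic to $Y$ as a vector space. Hence ${}_A\Omega$ is free of rank one, and the Eilenberg-Watts theorem identifies $\Ext^d_{A^\e}(A,A\otimes Y)$ with the right module $Y\otimes_A\Omega$. Symmetrically, $\Omega_A$ is free of rank one, and $\Ext^p_{A^\e}(A,X\otimes A)$ is $\Omega\otimes_AX$ for $p=d$ and zero otherwise.

Identify ${}_A\Omega$ with $A$. The right action is then given by an injective endomorphism $\mu$, and $A=w\mu(A)$ for some $w$. As $A$ is noetherian, $w$ is a unit. So $\mu$ is an automorphism.

The spectral sequence
$$\Ext^p_{A^\e}\bigl(A,\Ext^i_A(M,A)\otimes A\bigr)\Longrightarrow\Ext^{p+i}_{A^\e}(M,A\otimes A)$$
and its right-handed version respect the inner actions, and both collapse. They yield
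$$\Omega\otimes_A\Ext^i_A(M,A)\cong\Ext^i_{A^\circ}(M,A)\otimes_A\Omega.$$
Now tensor on both sides with $U=\Omega^{-1}$.
\end{proof}

Write $D^iM$ for the bimodule in Lemma \ref{lem3.1}. Its two descriptions show that it is noetherian. They also show that it is killed on the right by the left annihilator of $M$, and on the left by the right annihilator of $M$.

\begin{lemma}\label{lem3.2}
For each prime $\pp$ there is an integer $g(\pp)$ between $0$ and $d$ with the following property. If $M$ is a noetherian bimodule and $\pp$ is minimal in $\lsupp M$, then
$$\pp\in\rsupp D^iM\iff i=g(\pp).$$
The same holds, with the same integer, when left and right are exchanged.
\end{lemma}

\begin{proof}
Put $\Abar=A/\pp$, $Q=\Fract\Abar$ and $X^q=D^q\Abar$. Let $\Sigma$ be the set of $q$ for which $X^q$ is faithful over $\Abar$; by (B3), the side is immaterial. By (B2) and (B3), the left and right torsion submodules of $X^q$ coincide. So regular elements of $\Abar$ act injectively on the left of $X^q\otimes_{\Abar}Q$. They act bijectively, since this module has finite length on the right. It is thus a left $Q$-module, hence injective over $\Abar$.

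First suppose that $\pp M=0$. Tensor the spectral sequence $\Ext^p_{\Abar}(M,X^q)\Rightarrow D^{p+q}M$ on the right with $Q$. It collapses, and gives
$$D^qM\otimes_{\Abar}Q\cong\Hom_{\Abar}(M,X^q\otimes_{\Abar}Q).$$
Hence $D^qM$ is right faithful over $\Abar$ exactly when $M$ is left faithful and $q\in\Sigma$.

Next take $N=\Abar$ in (E1.2), and tensor with $Q$. The term $D^p(X^q)\otimes_{\Abar}Q$ is nonzero exactly when $p,q\in\Sigma$. As the abutment is nonzero, $\Sigma$ is nonempty. The corner term with $p=\min\Sigma$ and $q=\max\Sigma$ survives, so its total degree $p-q$ is zero. Thus $\Sigma$ has a single element, which we call $g(\pp)$.

For general $M$, take a series of bonds. At least one has left annihilator $\pp$. The remaining left annihilators are not contained in $\pp$, so $\pp$ lies outside the right support of every $D^i$ of those bonds. The assertion follows from the long exact sequences. The mirror argument involves the same set $\Sigma$.
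\end{proof}

\begin{lemma}\label{lem3.3}
If $\pp\subsetneq\qq$ are adjacent primes, then $g(\qq)=g(\pp)+1$. Consequently, $\Spec A$ is catenary and $g(\pp)=\height\pp$ for all $\pp$.
\end{lemma}

\begin{proof}
Put $\Abar=A/\pp$, $g=g(\pp)$ and $X=D^g\Abar$. Choose a nonzero normal element $x\in\qq/\pp$. By (B2), we may view $\Abar$ as a left submodule of some $X^n$. Let $Y\subseteq X^n$ be a submodule maximal with respect to $Y\cap\Abar=x\Abar$. Then $\Abar/x\Abar$ is essential in $X^n/Y$. By Lemma \ref{lem2.2}, $yX^n\subseteq Y$ for some positive power $y$ of $x$. So the left annihilator of $X/yX$ in $\Abar$ is contained in $x\Abar$.

Define an automorphism $\tau$ of $\Abar$ by $ya=\tau(a)y$. Identifying the left module $y\Abar$ with $\Abar$ through $ay\mapsto a$, we get $D^g(y\Abar)\cong{}^\tau X$. The restriction map $X\to D^g(y\Abar)$ becomes left multiplication by $y$. Therefore ${}^\tau(X/yX)$ embeds in $D^{g+1}(\Abar/y\Abar)$. Since $\tau(x)=x$, it follows that $\qq\in\lsupp D^{g+1}(\Abar/y\Abar)$. By adjacency, $\qq$ is minimal in $\rsupp(\Abar/y\Abar)$. Lemma \ref{lem3.2} gives $g(\qq)=g+1$.

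Given any primes $\pp\subsetneq\qq$, the ascending chain condition lets us descend from $\qq$ towards $\pp$ by adjacent steps. Each step lowers $g$ by one, so we reach $\pp$. Thus $g$ is strictly increasing, and every saturated chain from $\pp$ to $\qq$ has length $g(\qq)-g(\pp)$. Finally, $D^iA=0$ for $i\ne0$, so $g$ vanishes on minimal primes by Lemma \ref{lem3.2}.
\end{proof}

\begin{lemma}\label{lem3.4}
$j(A/\pp)=\height\pp$ on each side, for every prime $\pp$.
\end{lemma}

\begin{proof}
We know that $D^{g(\pp)}(A/\pp)\neq0$. So it suffices to show that $D^iM=0$ whenever $M$ is a noetherian bimodule and all primes in $\lsupp M$ have height greater than $i$.

We use noetherian induction on the left annihilator. By (B1), we may assume that $M$ is a bond with left annihilator $\pp$. By Lemma \ref{lem3.2}, $D^iM$ is an unfaithful right $A/\pp$-module. Every nonzero ideal of $A/\pp$ contains a nonzero normal element \cite[Lemma 1.4]{GZ}, so $(D^iM)x=0$ for some such $x$. Apply $\Ext_{A^\circ}(-,U)$ to
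$$0\to M\xrightarrow{\ x\ }M\to M/xM\to0.$$
This shows that $D^iM$ is a quotient of $D^i(M/xM)$, which vanishes by induction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm0.2}(b)}]
Catenarity and the height formula are Lemmas \ref{lem3.3} and \ref{lem3.4}. All heights are at most $d$, and $\height A^+=j(k)=d$. It remains to treat the quotient ring.

If $M$ is a $(\pp,\qq)$-bond, then (B3) applies to each $D^iM$, and Lemma \ref{lem3.2} gives $g(\pp)=g(\qq)$. In particular, $\pp$ is minimal if and only if $\qq$ is.

The sum of the right ideals of reduced rank zero is an ideal. If it were nonzero, it would contain a $(\pp,\qq)$-bond. Then $\Hom_{A^\circ}(A/\qq,A)\ne0$, so $\qq$ would be minimal by Lemma \ref{lem3.4}, and the bond would have positive reduced rank. Hence every nonzero right ideal has positive reduced rank.

Let $N$ be the prime radical, let $c$ be regular modulo $N$, and take a series of bonds for $A$. Left multiplication by $c$ is injective on the bonds between minimal primes, and the other bonds have right reduced rank zero. So the right annihilator of $c$ has reduced rank zero, and therefore vanishes. By symmetry, $c$ is regular. Small's theorem \cite[Chapter 11]{GW} now shows that $A$ has an artinian classical quotient ring $Q$.

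For $i>0$, the right support of $D^i(A/N)$ contains no minimal prime, by Lemma \ref{lem3.2}. The same is true of its twist $\Ext^i_A(A/N,A)$. Hence
$$\Ext^i_Q(Q/QN,Q)\cong\Ext^i_A(A/N,A)\otimes_AQ=0.$$
Since $QN$ is the radical of $Q$, the ring $Q$ is self-injective.
\end{proof}

\section{Growth of induced modules}

From now on, $A$ is a Hopf algebra which is a domain and satisfies (H2). By \cite[Theorem 0.4]{LWZ}, $A$ is Auslander-Gorenstein, Cohen-Macaulay and AS-Gorenstein. Its antipode is bijective \cite[Corollary 0.3]{LOWY}, and $A^\e$ is noetherian \cite[Proposition 2.7]{GZ}. Fix a quantum homogeneous space $B\subseteq A$, and put
$$C=A/B^+A,\qquad n=\GKdim A,\qquad c=\GKdim C_A.$$
Bars now denote images in $C$. By faithful flatness, $B$ and $B^\e$ are noetherian.

For $b\in B^+$ we have $\Delta(b)\in1\otimes b+B^+\otimes A$. Hence $S(b)\in B^+A$ and $S^{-1}(b)\in AB^+$, which gives Koppinen's identity $S(AB^+)=B^+A$. So passing to $B^\circ\subseteq A^\circ$ changes neither $c$ nor the cosemisimplicity of $C$. This lets us exchange left and right.

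The next lemma is our substitute for translation by a general point. It turns a dimension over $k$ into a rank over $A$, where flatness can be used. It was suggested by the estimates of Zhao and Zhou \cite{ZZ}, who use Goldie dimension to control multiplication on finite dimensional coideals.

\begin{lemma}\label{lem4.1}
Let $Y$ be a finite dimensional subspace of a right $A$-module $M$, and let $W\subseteq A$ be a finite dimensional subcoalgebra. Put $r=\dim\overline W$, and let $[Y,W]$ be the image of $Y\otimes W$ in $M\otimes_BA$.
\begin{enumerate}
\item[(a)] The left $B$-module $BW$ has rank $r$, and $\dim[Y,W]\ge r\dim Y$.
\item[(b)] Suppose that $\phi\colon BW\to B^r$ is an injective homomorphism with $\phi(W)\subseteq T^{\oplus r}$, where $T\subseteq B$ is a finite dimensional right coideal. Then $\dim[Y,W]\le r\dim YT$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a right $A$-module $N$, let $N^\sharp$ be $N\otimes A$ with the bimodule structure
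$$a'(m\otimes a)w=mw_1\otimes a'aw_2.$$
It is free as a right $A$-module by the right-handed form of (T1), so it is flat as a right $B$-module. We have $mt\otimes a=(m\otimes aS^{-1}(t_2))t_1$. Hence
\begin{equation}
(Y'\otimes A)T'=Y'T'\otimes A\tag{E4.1}
\end{equation}
for every subspace $Y'\subseteq N$ and every right coideal $T'\subseteq A$.

There is a bimodule isomorphism
$$M^\sharp\otimes_BA\longrightarrow(M\otimes_BA)^\sharp,\qquad(m\otimes a)\otimes w\longmapsto(m\otimes w_1)\otimes aw_2,$$
with inverse $(m\otimes w)\otimes a\mapsto(m\otimes aS^{-1}(w_2))\otimes w_1$. Both maps are well defined because $\Delta(B)\subseteq B\otimes A$.

Let $Z$ be the image of $(Y\otimes A)\otimes W$ in $M^\sharp\otimes_BA$. By (E4.1), the isomorphism carries $Z$ onto $[Y,W]\otimes A$. So the left $A$-module $Z$ has rank $\dim[Y,W]$. By flatness,
$$Z\subseteq M^\sharp\otimes_BBW\subseteq M^\sharp\otimes_BA.$$

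(a) When $M=Y=k$, we have $Z=A\otimes_BBW$ and $[Y,W]=\overline W$. Thus $BW$ has rank $r$. Choose $r$ elements of $W$ that are left linearly independent over $B$. For general $M$, they give an embedding of $(M^\sharp)^r$ in $M^\sharp\otimes_BBW$, which carries $(Y\otimes A)^r$ into $Z$. Now compare ranks.

(b) By flatness and (E4.1), the map $1\otimes\phi$ embeds $Z$ in $(YT\otimes A)^r$.
\end{proof}

Let $E$ be a right $B$-module, and put $M=E\otimes_BA$. Faithful flatness gives $E\subseteq M$, and the induced map $E\otimes_BA\to M\otimes_BA$ is injective. Thus, for $Y\subseteq E$, Lemma \ref{lem4.1} estimates the dimension of the subspace $YW$ of $M$.

Fix a finite dimensional subcoalgebra $V$ that contains $1$ and generates $A$. If $Y_0$ is a finite dimensional generating subspace of a right $A$-module $M\neq0$, there are constants $\alpha,\beta>0$ such that
\begin{equation}
\alpha t^{\GKdim M}\le\dim Y_0V^t\le\beta t^{\GKdim M}\qquad(t\ge1).\tag{E4.2}
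\end{equation}
This is a standard consequence of (H2). Indeed, the Hilbert series of a finitely generated graded $\gr A$-module has the form $f(z)/\prod_i(1-z^{d_i})$. One sees this by noetherian induction on the annihilator, using the kernel and cokernel of a homogeneous normal element. So the growth function of $M$ for the filtration in (H2) is eventually a nondecreasing quasi-polynomial. Since $\gr A$ is affine, that filtration and $\{V^t\}$ bound each other after a linear change of index.

\begin{lemma}\label{lem4.2}
If $E\ne0$ is a finitely generated right $B$-module, then
$$\GKdim(E\otimes_BA)\ge\GKdim E+c.$$
If $\GKdim(E\otimes_BA)=c$, then $E$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $Y_0$ be a finite dimensional generating subspace of $E$. By Lemma \ref{lem4.1}(a) and (E4.2) for $C$, there is $\alpha>0$ such that
$$\dim YV^t\ge\alpha t^c\dim Y$$
for all finite dimensional $Y\subseteq E$ and all $t\geq1$. Any finite dimensional subspace $V'\subseteq B$ lies in some $V^s$. Then $\dim Y_0V^{(s+1)t}\ge\alpha t^c\dim Y_0(V')^t$, which gives the inequality.

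Now suppose that $\GKdim(E\otimes_BA)=c$, so that $\dim Y_0V^t\le\beta t^c$ for some $\beta$. Any finite dimensional $Y\subseteq E$ lies in some $Y_0V^s$. Hence $\alpha t^c\dim Y\le\beta(s+t)^c$ for all $t$. Letting $t\to\infty$, we obtain $\dim Y\le\beta/\alpha$.
\end{proof}

We next extend (E1.1) to $B$, whose modules cannot be tensored with one another.

\begin{lemma}\label{lem4.3}
For every finite dimensional $B$-module $X$ and every $i$,
$$\dim\Ext^i_B(X,B)=\dim X\cdot\dim\Ext^i_B(k,B).$$
\end{lemma}

\begin{proof}
Let $K=\Fract B\subseteq Q=\Fract A$. Make $N=X\otimes Q$ a $(B,Q)$-bimodule, with $B$ acting diagonally. It embeds in $(A\otimes_BX)\otimes Q$. As a left $A$-module, the latter is a directed union of copies of $(A\otimes_BX)\otimes A$, which is free by (T1) for $A^{\mathrm{cop}}$. So nonzero elements of $B$ act injectively on $N$. They act bijectively, because $N$ has finite dimension over $Q$. Hence $N^*=\Hom_{Q^\circ}(N,Q)$ is a $(Q,K)$-bimodule, of dimension $\dim X$ over $Q$.

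We compute the left $Q$-space $\Ext^i_{B\otimes Q^\circ}(N,B\otimes Q)$ in two ways. Here $B\otimes Q$ has its outer structure.

First, as in Lemma \ref{lem1.2}, the exact functor $X\mapsto X\otimes Q$ is left adjoint to the exact functor $Z\mapsto Z^{\mathrm{ad}}$. The map $b\otimes y\mapsto b_1\otimes yS(b_2)$ identifies the free $B$-module on the vector space $Q$ with $(B\otimes Q)^{\mathrm{ad}}$. It is left $Q$-linear, with inverse $b\otimes y\mapsto b_1\otimes yS^2(b_2)$. So our space is $\Ext^i_B(X,B)\otimes Q$.

Second, our space is
$$\Ext^i_{B^\e}\bigl(B,\Hom_{Q^\circ}(N,B\otimes Q)\bigr)\cong\Ext^i_{B^\e}(B,B\otimes N^*).$$
Since $B^\e$ is noetherian, the functor $\Ext^i_{B^\e}(B,B\otimes-)$ on right $K$-spaces commutes with direct sums. It is therefore $-\otimes_K\Omega^i$ for some left $K$-space $\Omega^i$.

Comparing dimensions over $Q$, we find that $\dim\Ext^i_B(X,B)=\dim X\cdot\dim_K\Omega^i$. As $\Omega^i$ does not depend on $X$, the lemma follows.
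\end{proof}

\begin{theorem}\label{thm4.4}
Let $A$ be a Hopf domain satisfying \textup{(H2)}. Every quantum homogeneous space $B$ of $A$ is Auslander-Gorenstein and AS-Gorenstein, of injective dimension $e=n-c$. Moreover, $\dim\Ext^i(X,B)=\delta_{ie}\dim X$ for all finite dimensional left or right $B$-modules $X$.
\end{theorem}

\begin{proof}
For a finitely generated right $B$-module $E$, flatness gives
$$A\otimes_B\Ext^i_{B^\circ}(E,B)\cong\Ext^i_{A^\circ}(E\otimes_BA,A),$$
and similarly on the left. By faithful flatness, induction preserves grades and inclusions. So $B$ is Auslander-Gorenstein, as observed in \cite[Proposition 2.3]{LW}. For $E\ne0$ we also obtain
\begin{equation}
j(E)=n-\GKdim(E\otimes_BA).\tag{E4.3}
\end{equation}

In particular, $j(k)=e$. By Lemma \ref{lem4.2}, every nonzero finitely generated $B$-module has grade at most $e$, and those of grade $e$ are finite dimensional. These statements hold on both sides. The Auslander condition then forces $\Ext^i(E,B)=0$ for $i>e$, so $\injdim B=e$.

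Thus $X=\Ext^e_{B^\circ}(k,B)$ is the only nonzero space $\Ext^i_{B^\circ}(k,B)$. It has grade at least $e$, so it is finite dimensional. By (E1.2), $\Ext^e_B(X,B)\cong k$. Lemma \ref{lem4.3} now gives $\dim X=\dim\Ext^e_B(k,B)=1$, and also the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm0.1}}

We keep the notation of Section 4. The Cohen-Macaulay property amounts to equality in Lemma \ref{lem4.2}. To prove it, we construct maps $\phi$ as in Lemma \ref{lem4.1}(b), with control on their degrees.

We use Takeuchi's theorem \cite[Theorem 1]{Ta}, applied to $A^\circ$. It states that
$$B=\{a\in A\mid\overline{a_1}\otimes a_2=\overline1\otimes a\},$$
and that $N\mapsto N/B^+N$ is an equivalence from ${}_B\mathcal M^A$ to the category of right $C$-comodules. The objects of ${}_B\mathcal M^A$ are left $B$-modules $N$ with a right $A$-coaction $N\to N\otimes A$ that is $B$-linear for the diagonal action.

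\begin{lemma}\label{lem5.1}
Suppose that $C$ is cosemisimple. There is a left $B$-linear projection $\pi\colon A\to B$ that maps each subcoalgebra of $A$ into itself. For each finite dimensional subcoalgebra $W$, the maps $p\mapsto\pi(pu)$ with $u\in S(W)$ are jointly injective on $BW$.
\end{lemma}

\begin{proof}
Write $C=k\overline1\oplus C'$ as coalgebras. Let $\varphi\in C^*$ vanish on $C'$, with $\varphi(\overline1)=1$. Then $\varphi(z_1)z_2=\varphi(z)\overline1$ for $z\in C$. It follows that $\pi(a)=\varphi(\overline{a_1})a_2$ defines a left $B$-linear projection onto $B$, which preserves subcoalgebras.

For $z\in C$ and $u\in A$, we have
$$\varphi(z_1u)z_2=\varphi(z_1u_1)z_2u_2S(u_3)=\varphi(zu_1)\overline{S(u_2)}.$$
Since $S(W)$ is a subcoalgebra, this shows that
$$J=\{z\in\overline W\mid\varphi(zS(W))=0\}$$
is a right coideal of $C$. By cosemisimplicity there is a colinear projection $C\to J$. It has the form $z\mapsto f(z_1)z_2$ for some $f\in C^*$. For $w\in W$,
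$$f(\overline w)\overline1=f(\overline{w_1})\,\overline{w_2}\,S(w_3)\in J\,S(W).$$
Applying $\varphi$, we get $f(\overline W)=0$. So the projection vanishes on $\overline W$, and $J=0$.

Consequently, there is $u\in S(W)$ with $\varphi(zu)=\epsilon(z)$ for all $z\in\overline W$. For $p\in W$ we then have
$$\pi(pu_1)S(u_2)=\varphi(\overline{p_1}u)p_2=p.$$
By $B$-linearity, $\pi(pu_1)S(u_2)=p$ for all $p\in BW$. This proves the last assertion.
\end{proof}

We need one further hypothesis, numbered to follow those of \cite{GZ}.
\begin{enumerate}
\item[(H6)] The generating subcoalgebra $V$ can be chosen so that the Rees ring $\widetilde A=\bigoplus_{t\ge0}V^t$ is noetherian.
\end{enumerate}

\begin{theorem}\label{thm5.2}
Let $A$ be a Hopf domain satisfying \textup{(H2)} and \textup{(H6)}, and let $B$ be a quantum homogeneous space with cosemisimple isotropy coalgebra.
\begin{enumerate}
\item[(a)] $B$ is affine and Cohen-Macaulay, with $\GKdim B=n-c$.
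\item[(b)] If $\gldim A<\infty$, then $B$ is Auslander-regular, with $\gldim B=n-c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We begin with Hilbert's argument from invariant theory. The map $\pi$ induces a left $\widetilde B$-linear projection of $\widetilde A$ onto $\widetilde B=\bigoplus_t(B\cap V^t)$. Hence $I\widetilde A\cap\widetilde B=I$ for every right ideal $I$ of $\widetilde B$. The connected graded algebra $\widetilde B$ is therefore right noetherian, and so affine. If it is generated in degrees at most $s$, then $V_B=B\cap V^s$ generates $B$, and
$$B\cap V^t\subseteq V_B^t\qquad\text{for all }t.$$

Choose $m$ with $VS(V)\subseteq V^m$. Fix $t\geq1$, and put $W=V^t$ and $r=\dim\overline W$. The right coideal $T=B\cap WS(W)$ lies in $V_B^{(m+1)t}$ and contains $\pi(WS(W))$. The module $BW$ is torsionfree of rank $r$, so some $r$ of the maps in Lemma \ref{lem5.1} are already jointly injective on it. They define an embedding $\phi\colon BW\to B^r$ with $\phi(W)\subseteq T^{\oplus r}$.

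Let $E\ne0$ be a right $B$-module with a finite dimensional generating subspace $Y_0$. By Lemma \ref{lem4.1}(b) and (E4.2) for $C$, there is a constant $\beta$ such that, inside $E\otimes_BA$,
$$\dim Y_0V^t\le\beta t^c\dim Y_0V_B^{(m+1)t}\qquad\text{for all }t\geq1.$$
Together with Lemma \ref{lem4.2}, this gives $\GKdim(E\otimes_BA)=\GKdim E+c$. By (E4.3),
$$j(E)+\GKdim E=n-c.$$
Taking $E=B$ shows that $\GKdim B=n-c$. The statement for left modules follows by symmetry.

(b) The category ${}_B\mathcal M^A$ is semisimple, by Takeuchi's theorem. Each object $N$ is a quotient of $B\otimes N$, where $B$ acts on the first factor and the coaction is diagonal. So $N$ is a direct summand of $B\otimes N$, and is projective over $B$.

For any $B$-module $X$, the diagonal module $X\otimes A$ lies in ${}_B\mathcal M^A$, with coaction $1\otimes\Delta$. Hence, if $L\to k$ is a projective resolution over $A$, then $X\otimes L\to X$ is a projective resolution over $B$. Thus $\gldim B\le\gldim A<\infty$, and Theorem \ref{thm4.4} completes the proof.
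\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm0.1}}]
By \cite[Theorems 1.9 and 2.6]{GZ}, $\OqG$ is a noetherian domain of finite global dimension satisfying (H2). So part (a) follows from Theorem \ref{thm4.4}. Part (b) follows from Theorem \ref{thm5.2} once we check (H6).

By \cite[Proposition I.8.17]{BG2}, an algebra is noetherian if it has generators $u_1,\dots,u_m$ satisfying relations
$$u_iu_j=q_{ij}u_ju_i+\sum_{s<j}\sum_{t=1}^m\bigl(\alpha_{ij}^{st}u_su_t+\beta_{ij}^{st}u_tu_s\bigr)\qquad(j<i),$$
with scalar coefficients and $q_{ij}\ne0$. The proof of \cite[Theorem I.8.18]{BG2} provides such generators for $\OqG$, namely the matrix coefficients of finitely many finite dimensional modules with respect to weight bases. Together with $1$, they span a subcoalgebra $V$.

The relations are homogeneous, so they also hold for the copies of the $u_i$ in degree one of $\bigoplus_tV^t$. These copies therefore generate a noetherian subalgebra. The Rees ring is generated over that subalgebra by one central element, so it is noetherian.
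\end{proof}

\end{document}
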